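\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
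\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Relations between Hecke operators and their adjoints]{The algebraic relations between Hecke operators and their adjoints on period polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\c{s}ol and Popa derived the Hecke equivariance of Haberland's pairing from a congruence between rational linear combinations of integer matrices. We show that this congruence holds over every commutative ring, and that a single instance of it characterizes the pairing. Over $\Q$ we determine all congruences of this kind: they are generated by that of Pa\c{s}ol and Popa and by one new family, indexed by triples of primes and built from Dedekind sums. Finally, the congruence for the $n$-th Hecke operator can be made an equality exactly when $n$ is odd.
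\end{abstract}
\maketitle

\section{Introduction}

Hecke operators act on period polynomials through linear combinations of integer matrices, for which Choie and Zagier \cite{CZ} gave a purely algebraic condition. To state it, fix a nonzero commutative ring $k$, write $M_n$ for the $2\times2$ integer matrices of determinant $n$ taken up to sign, and put $R_n=k[M_n]$. The ring $R=\bigoplus_{n\ge1}R_n$ contains the group ring $R_1$ of $\Gamma_1=\PSL_2(\Z)$, and it carries the linear anti-involution $m^\vee=m^{-1}\det m$. Let
\[
S=\sm0{-1}10,\qquad T=\sm1101,\qquad U=TS,\qquad
T_n^\infty=\sum_{ad=n,\ 0\le b<d}\sm ab0d .
\]
The condition on $\wT_n\in R_n$ is
\begin{equation}\label{hecke}
T_n^\infty(1-S)-(1-S)\wT_n\in(1-T)R_n .
\end{equation}
It has solutions with integer coefficients \cite{CZ,Me94}, and $\wT_n$ will always denote a solution. One may add to $\wT_n$ any element of $R_n$ lying in the right ideal
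\[
\cI=(1+S)R+(1+U+U^2)R ,
\]
which annihilates period polynomials.

Each $A\in R_1$ defines a pairing $\langle P|A,Q\rangle$ on period polynomials, where $\langle\cdot,\cdot\rangle$ is the invariant pairing on polynomials. It depends only on $A$ modulo $\cI+\cI^\vee$. By Haberland's formula \cite{Ha,PP1}, the Petersson product corresponds to
\[
H=T-T^{-1}.
\]
The main theorem of Pa\c{s}ol and Popa in \cite{PP2} says that, for $k=\Q$,
\begin{equation}\label{pp}
\wT_nH-H\wT_n^\vee\in\cI+\cI^\vee .
\end{equation}
This makes the pairing Hecke equivariant in all weights and levels at once. Their proof is combinatorial and divides by $2$ and by $3$.

Equivariance of the cup product is classical, and Bernardi and Perrin-Riou \cite{BP} have formulated it for modular symbols in terms of Farey symbols. For the one-sided quotient $R/\cI$ there is a classification, due to Popa and Zagier \cite[\S3]{PZ}: over $\Q$, the elements $\xi$ with $\xi\cI\subset\cI$ are, modulo $\cI$, the linear combinations of the Hecke elements attached to double cosets. Here we classify the relations in the two-sided quotient. The first step is to remove the restriction on $k$ from \eqref{pp} and to prove a converse.

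\begin{theorem}\label{thm1}
Let $k$ be any nonzero commutative ring, and fix $n>1$. For $A\in R_1$ we have
\[
\wT_nA-A\wT_n^\vee\in\cI+\cI^\vee\quad\Longleftrightarrow\quad A\in kH+\cI+\cI^\vee .
\]
\end{theorem}

Over $\Z$ we prove a version of this for every cofinite Fuchsian group with cusps (Proposition \ref{fuchs}). In that setting, uniqueness of the equivariant element characterizes the arithmetic groups.

Now let $k=\Q$, and allow matrices of all determinants and relations among any number of elements. We will see that $\cP=R/(\cI+\cI^\vee)$ is a module over the polynomial ring $\cA=\Q[x_p,y_p,t_p: p\text{ prime}]$, with
\[
x_pA=\wT_pA,\qquad y_pA=A\wT_p^\vee,\qquad t_pA=\sm p00pA .
\]
Put $\partial_p=x_p-y_p$, so that \eqref{pp} for $n=p$ reads $\partial_pH=0$. One might expect these to be the only relations in $\cP$, but there is exactly one more family. For $p\nmid b$ let $s(b,p)=\sum_{j=1}^{p-1}\big(\frac jp-\frac12\big)\big(\{\frac{bj}p\}-\frac12\big)$ be the Dedekind sum, and set
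\[
F_p=\Big(p-\frac1p\Big)\begin{pmatrix}1&0\\0&p\end{pmatrix}
+3H\sum_{b=1}^{p-1}s(b,p)\begin{pmatrix}p&b\\0&1\end{pmatrix}\in R_p .
\]
Our main result is the following.

\begin{theorem}\label{thm2}
Let $k=\Q$.

a) For primes $p<q$ there exists $H_{p,q}\in R_{pq}$ such that, modulo $\cI+R(1-T)$,
\begin{equation}\label{defH}
H_{p,q}(1-S)\equiv\big(\wT_pF_q-F_qT_p^{\infty\vee}\big)-\big(\wT_qF_p-F_pT_q^{\infty\vee}\big).
\end{equation}
For any such elements, and all primes $p<q<r$, we have in $\cP$
\begin{equation}\label{triple}
\partial_pH_{q,r}-\partial_qH_{p,r}+\partial_rH_{p,q}=0 .
\end{equation}

b) There are $B_1,B_2,\ldots\in R$ such that the $\cA$-module $\cP$ has the presentation with generators $H$, $H_{p,q}$, $B_i$, and with the relations $\partial_pH=0$ and \eqref{triple} as its only defining relations.
\end{theorem}

In particular, $\cA H$ contains every element of $\cP$ that is killed by a nonzero polynomial in the Hecke operators and their adjoints. The relations \eqref{triple} come from the failure of the weight 2 Eisenstein series to be modular, and no change of generators removes them. The hypothesis on $k$ cannot be dropped: there is no presentation of this shape over $\F_\ell$ for any prime $\ell\ge5$, and hence none over $\Z$. We do not determine the relations in positive characteristic.

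Lastly, we decide when the error term in \eqref{pp} can be made to vanish.

\begin{theorem}\label{thm3}
Let $k$ be any nonzero commutative ring. There exists $\wT_n\in R_n$ satisfying \eqref{hecke} and the equality $\wT_nH=H\wT_n^\vee$ if and only if $n$ is odd.
\end{theorem}

For odd $n$ we use the adjoint of an element introduced by Merel \cite{Me95}. He proved a similar relation for it, with the matrix $\sm11{-1}1$ in place of $H$ and with an error term in $(1+S)R$; see \cite{BM}.

In \S\ref{prelim} we rewrite $\cP$ in terms of pairs of lattices and divisors on the cusps. This leads to an exact sequence, from which Theorem \ref{thm1} is deduced in \S\ref{integral}. Theorem \ref{thm2} is proved in \S\ref{main} by finding the module structure of the other terms of that sequence, and Theorem \ref{thm3} is proved in \S\ref{exact}.

\section{Preliminary reductions}\label{prelim}

Let $G=\mathrm{PGL}_2^+(\Q)\subset\PSL_2(\R)$. The ring $R$ acts on every $k[G]$-module. Let $C=\PP^1(\Q)$, let $D\subset k[C]$ be the module of divisors of degree zero, and put $e=(\infty)-(0)$. By Manin's theorem \cite{Ma}, the map $A\mapsto Ae$ gives an isomorphism
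\begin{equation}\label{manin}
R_1\big/\big(R_1(1+S)+R_1(1+U+U^2)\big)\simeq D .
\end{equation}
This holds for every $k$, since it says that the Farey triangulation is connected and has no first homology. Similarly $R_1/R_1(1-T)\simeq k[C]$ by $A\mapsto A(\infty)$.

We write $V_\Gamma$ for the coinvariants of a module $V$. For $\Gamma'\subset\Gamma$ of finite index, the transfer $\tr:V_\Gamma\to V_{\Gamma'}$ is given by $v\mapsto\sum_{\gamma\in\Gamma'\backslash\Gamma}\gamma v$.

Let $X=G/\Gamma_1$ be the set of lattices in $\Q^2$ up to scaling, with base point $o$, and put $\delta_N=\sm100N$. Each pair in $X\times X$ is $G$-equivalent to $(o,\delta_No)$ for a unique integer $N\ge1$, which we call its \emph{degree}. The degree does not depend on the order of the two points. The stabilizer of $(o,\delta_No)$ is $\Gamma_0(N)$, so for a $k[G]$-module $V$ we have
\[
\cC(V):=(k[X\times X]\otimes V)_G=\bigoplus_{N\ge1}V_{\Gamma_0(N)} .
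\]
We denote the class of $(L,L')\otimes v$ by $[L,L';v]$, and extend this symbol linearly to $L,L'\in k[X]$. Define linear maps
\begin{align*}
\Phi&:R\to\cC(D\otimes D), & \Phi(m)&=[o,mo;e\otimes me],\\
\Psi&:R\to\cC(D\otimes k[C]), & \Psi(m)&=[o,mo;e\otimes(m\infty)] .
\end{align*}
If $\kappa$ is the map induced by $D\otimes D\subset D\otimes k[C]$, then
\begin{equation}\label{kappa}
\kappa\Phi(A)=\Psi(A(1-S)).
\end{equation}
Finally let $\sigma_n=\sum_{g\in M_n/\Gamma_1}go$, a $\Gamma_1$-invariant element of $k[X]$.

\begin{prop}\label{dict}
The maps $\Phi$ and $\Psi$ send $R_n$ onto the sum of the components of degree $n/d^2$, for $d^2|n$. Their kernels on $R_n$ are $R_n\cap(\cI+\cI^\vee)$ and $R_n\cap(\cI+R(1-T))$ respectively. For every integer matrix $m$ of positive determinant,
\begin{align*}
\Phi(\wT_nm)&=[\sigma_n,mo;e\otimes me], & \Phi(m\wT_n^\vee)&=[o,m\sigma_n;e\otimes me],\\
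\Psi(\wT_nm)&=[\sigma_n,mo;e\otimes(m\infty)], & \Psi(mT_n^{\infty\vee})&=[o,m\sigma_n;e\otimes(m\infty)].
\end{align*}
\end{prop}

\begin{proof}
Let $\Gamma_1$ act on the right on $D$ by $u\gamma=\gamma^{-1}u$. For $V=D$ or $k[C]$, the map
\[
D\otimes_{\Gamma_1}k[G]\otimes_{\Gamma_1}V\to\cC(D\otimes V),\qquad u\otimes m\otimes v\mapsto[o,mo;u\otimes mv]
\]
is an isomorphism, with inverse $[go,g'o;u\otimes v]\mapsto g^{-1}u\otimes g^{-1}g'\otimes g'^{-1}v$. The set $M_n$ embeds in $G$ as the union of the double cosets $\Gamma_1\delta_{n/d^2}\Gamma_1$. The statements on images and kernels now follow from the presentations of $D$ and $k[C]$.

Since $T_n^{\infty\vee}$ is a sum of upper triangular representatives for $M_n/\Gamma_1$, we have $T_n^{\infty\vee}(o\otimes(\infty))=\sigma_n\otimes(\infty)$ in the $G$-module $k[X]\otimes k[C]$. This gives the fourth formula. Applying the adjoint of \eqref{hecke} to the $T$-invariant vector $o\otimes(\infty)$, we obtain Merel's form \cite{Me94} of that condition:
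\begin{equation}\label{merel}
\wT_n^\vee(o\otimes e)=\sigma_n\otimes e .
\end{equation}
For $g\in M_n$, the elements
\begin{gather*}
\Phi(g^\vee m)=[go,mo;ge\otimes me],\qquad \Phi(mg)=[o,mgo;e\otimes mge],\\
\Psi(g^\vee m)=[go,mo;ge\otimes(m\infty)]
\end{gather*}
are linear functions of $g(o\otimes e)$. Summing over the terms of $\wT_n^\vee$ and using \eqref{merel} gives the first three formulas.
\end{proof}

The maps $go\mapsto g\sigma_n$ are the usual Hecke operators on $k[X]$, which commute with $G$ and with each other. Hence left multiplication by the $\wT_n$ and right multiplication by the $\wT_n^\vee$ induce commuting endomorphisms of $\cP=R/(\cI+\cI^\vee)$, independent of the choice of $\wT_n$. This justifies the module structure in the introduction.

For $\Gamma'\subset\Gamma$ of finite index, summation over the fibres of $G/\Gamma'\to G/\Gamma$ induces the transfer from $(k[G/\Gamma]\otimes V)_G=V_\Gamma$ to $V_{\Gamma'}$. We apply this to the two projections from the pairs of degree $N$ to $X$, which send $(o,\delta_No)$ to $\delta_No$ and to $o$. Proposition \ref{dict} then gives the following.

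\begin{corollary}\label{crit}
Let $A\in R_1$, and let $a=\Phi(A)$ be the class of $e\otimes Ae$ in $(D\otimes D)_{\Gamma_1}$. Then $\wT_nA-A\wT_n^\vee\in\cI+\cI^\vee$ if and only if
\[
\tr(\delta_Na)=\tr(a)\quad\text{in }(D\otimes D)_{\Gamma_0(N)}
\]
for all integers $N=n/d^2$. The transfers are taken from $\delta_N\Gamma_1\delta_N^{-1}$ and from $\Gamma_1$.
\end{corollary}

We also need to describe the quotient $\oP=\cP/\sum_pt_p\cP$, in which imprimitive matrices are discarded. Since $\cI+\cI^\vee$ splits along double cosets, we have $\cP\simeq k[t_p:p\text{ prime}]\otimes\oP$ as modules over $k[t_p:p\text{ prime}]$. The restriction of $\Phi$ to primitive matrices identifies $\oP$ with $\cC(D\otimes D)$.

The set $X$ is the restricted product of the $(p+1)$-regular trees $X_p$ of lattices in $\Q_p^2$ up to scaling. A pair whose components in $X_p$ are at distance $j_p$ has degree $\prod p^{j_p}$. We regard $k[X_p\times X_p]$ as the module of finitely supported functions on paths $(w_0,\dots,w_j)$ without backtracking, and put
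\begin{equation}\label{paths}
\begin{aligned}
(x_pf)(w_0,\dots,w_j)&=f(w_1,\dots,w_j),\\
(y_pf)(w_0,\dots,w_j)&=f(w_0,\dots,w_{j-1}),
\end{aligned}
\end{equation}
both values being $0$ for $j=0$. Thus $x_p$ and $y_p$ replace a path by the sum of its extensions by one step at either end. They are the degree-raising parts of the Hecke operators on the two factors of $X\times X$. They make every $\cC(V)$ a module over $\cB=k[x_p,y_p:p\text{ prime}]$, and on $\oP$ they agree with the operators of the introduction, by Proposition \ref{dict}. Shortening $(o,\delta_{Np}o)$ at its two ends gives $\delta_p(o,\delta_No)$ and $(o,\delta_No)$. Hence for $v\in V_{\Gamma_0(N)}$ we have
\begin{equation}\label{degen}
x_pv=\tr(\delta_pv),\qquad y_pv=\tr(v)\qquad\text{in }V_{\Gamma_0(Np)} .
\end{equation}

\section{The integral identity and its converse}\label{integral}

It costs nothing to work here with an arbitrary discrete subgroup $\Gamma\subset\PSL_2(\R)$ of finite covolume whose set $C$ of parabolic fixed points is nonempty. Define $D\subset k[C]$ as before. Let $\cL$ be the set of ordered pairs of distinct points of $C$, viewed as oriented geodesics; for $\Gamma_1$ these are the infinitesimal cusps of Stevens (see \cite{BP}). We identify $k[\cL]$ with $D\otimes k[C]$ by
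\[
(a,b)\mapsto((b)-(a))\otimes(b).
\]
The degree map on the second factor gives an exact sequence $0\to D\otimes D\to k[\cL]\to D\to0$. The stabilizer $\Gamma_c$ of $c\in C$ is generated by a parabolic element, so $\Gamma$ acts freely on $\cL$. We obtain the exact sequence
\begin{equation}\label{seq}
0\to H_1(\Gamma,D)\to(D\otimes D)_\Gamma\xrightarrow{\ \kappa\ }k[\Gamma\backslash\cL]\xrightarrow{\ \lambda\ }D_\Gamma\to0,
\end{equation}
which is compatible with transfer and with conjugation. We view elements of $k[\Gamma\backslash\cL]$ as $\Gamma$-invariant functions on $\cL$ supported on finitely many orbits. As the action is free, transfer becomes the inclusion of spaces of functions.

\begin{lemma}\label{discrete}
If $f\in k[\Gamma\backslash\cL]$ is nonzero, then the stabilizer of its support in $\PSL_2(\R)$ is discrete.
\end{lemma}

\begin{proof}
A geodesic joining two cusps maps properly to $\Gamma\backslash\HH$. The support of $f$ is therefore a locally finite family of geodesics, and so is a countable closed subset of the space of oriented geodesics. Its stabilizer is a closed subgroup containing $\Gamma$. Since $\Gamma$ is Zariski dense, the Lie algebra of this subgroup is $0$ or $\mathfrak{sl}_2(\R)$. The second case is impossible, because $\PSL_2(\R)$ is transitive on oriented geodesics.
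\end{proof}

Let $g\in\PSL_2(\R)$ lie in the commensurator of $\Gamma$, so that $gC=C$. In view of Corollary \ref{crit}, we call $a\in(D\otimes D)_\Gamma$ \emph{$g$-equivariant} if $\tr(ga)=\tr(a)$ in the coinvariants of $\Gamma\cap g\Gamma g^{-1}$.

\begin{prop}\label{fuchs}
Let $k=\Z$.

a) The kernel of $\kappa$ is infinite cyclic, and a generator $h_\Gamma$ is $g$-equivariant for every $g$ in the commensurator of $\Gamma$.

b) For a given such $g$, the multiples of $h_\Gamma$ are the only $g$-equivariant elements if and only if the group $\langle\Gamma,g\rangle$ is not discrete.
\end{prop}

\begin{proof}
a) The group $\Gamma$ is a free product of cyclic groups, so $H_2(\Gamma,\Z)=0$. Hence $H_1(\Gamma,D)$ is the kernel of
\[
H_1(\Gamma,\Z[C])=\bigoplus_{c\in\Gamma\backslash C}\Gamma_c\longrightarrow\Gamma^{\mathrm{ab}} .
\]
Let $\pi_c$ be the generator of $\Gamma_c$ that is conjugate to $T$ in $\PSL_2(\R)$, and put $\pi_\Gamma=\sum_c\pi_c$. By the standard presentation of $\Gamma$, the group $\Gamma^{\mathrm{ab}}$ is the direct sum of a free abelian group and of the group with generators $\pi_c,\epsilon_j$ and relations $\mu_j\epsilon_j=0$, $\sum\pi_c+\sum\epsilon_j=0$. Here the $\mu_j$ are the orders of the elliptic points. The kernel is therefore generated by $\mu\pi_\Gamma$, where $\mu$ is the least common multiple of the $\mu_j$ (and $\mu=1$ if there are none). Let $h_\Gamma$ be the corresponding generator of $\ker\kappa$.

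The group $H_1(\Gamma,\Z[C])$ is the first homology of the closed oriented $1$-manifold $\Gamma\backslash\coprod_{c\in C}(\PP^1(\R)\smallsetminus\{c\})$, and $\pi_\Gamma$ is its fundamental class. Fundamental classes are preserved by transfer to a finite cover and by the action of $g$. So for $\Gamma'=\Gamma\cap g\Gamma g^{-1}$, both $\tr(h_\Gamma)$ and $\tr(gh_\Gamma)$ correspond to $\mu\pi_{\Gamma'}$, and they are equal.

b) If $a$ is $g$-equivariant, the function $\kappa(a)$ is invariant under $\Gamma^+=\langle\Gamma,g\rangle$. When $\Gamma^+$ is not discrete, Lemma \ref{discrete} gives $\kappa(a)=0$.

When $\Gamma^+$ is discrete, it contains $\Gamma$ with finite index, and the transfer of any $a^+\in(D\otimes D)_{\Gamma^+}$ is $g$-equivariant. The set $\Gamma^+\backslash\cL$ is infinite, since $\cL$ is not locally finite, while $D_{\Gamma^+}$ is finitely generated. By \eqref{seq} we can choose $a^+$ with $\kappa(a^+)\ne0$, and then $\tr(a^+)\notin\Z h_\Gamma$.
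\end{proof}

The proof of b) applies equally when $\Gamma^+$ is the whole commensurator. By a theorem of Margulis \cite[Ch.~IX]{Mar}, the commensurator is discrete exactly when $\Gamma$ is not arithmetic. Thus $\Gamma$ is arithmetic if and only if the multiples of $h_\Gamma$ are the only elements that are $g$-equivariant for all $g$.

We return to $C=\PP^1(\Q)$. To identify $h_{\Gamma_1}$ we use a linking number. Order $C$ as usual, with $\infty$ last, and define a linear form on $k[C]\otimes k[C]$ by $\beta((a)\otimes(b))=\mathbf 1_{a\le b}$. For $g\in G$ and $c=g^{-1}\infty$ we have
\[
\mathbf 1_{ga\le gb}=\mathbf 1_{a\le b}-\mathbf 1_{a\le c}+\mathbf 1_{b\le c},
\]
so $\beta$ is $G$-invariant on $D\otimes D$. Since $\mathbf 1_{a\le b}+\mathbf 1_{b\le a}=1$ for $a\ne b$, we also have
\begin{equation}\label{skew}
\beta(u\otimes v)=-\beta(v\otimes u)\quad\text{if $u,v\in D$ have disjoint supports.}
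\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $He=(-1)-(1)$. Let $h=\Phi(H)$ be the class of $e\otimes He$. Then $\beta(h)=1$, and
\[
\kappa(h)=(0,-1)-(\infty,-1)-(0,1)+(\infty,1)=0,
\]
because $\Gamma_1$ is transitive on oriented Farey edges. For $k=\Z$ it follows that $h=\pm h_{\Gamma_1}$. By Proposition \ref{fuchs} we have $\tr(\delta_Nh)=\tr(h)$ for all $N$, over $\Z$ and hence over any $k$. Corollary \ref{crit} now gives the implication from right to left.

By \eqref{manin}, the group $D_{\Gamma_1}$ is killed by $2$ and by $3$, so it vanishes. Over $\Z$, the sequence \eqref{seq} for $\Gamma_1$ is thus a split short exact sequence. Tensoring with $k$, we find that $\ker\kappa=kh$ for every $k$.

Suppose that $\wT_nA-A\wT_n^\vee\in\cI+\cI^\vee$, and let $a=\Phi(A)$. By Corollary \ref{crit} with $N=n$, the function $\kappa(a)$ is invariant under $\delta_n$ as well as $\Gamma_1$. It is then invariant under the translations $z\mapsto z+n^{-j}$ for all $j$, so it is zero by Lemma \ref{discrete}. Hence $a\in kh$, that is, $A\in kH+\cI+\cI^\vee$.
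\end{proof}

\section{Main algebraic result and a second family of identities}\label{main}

In this section $k=\Q$, except in the closing remark. Summing \eqref{seq} over the groups $\Gamma_0(N)$ gives an exact sequence of $\cB$-modules
\[
\oP\xrightarrow{\ \kappa\ }\cF\xrightarrow{\ \lambda\ }\cV\to0,\qquad\text{where }\cF=\cC(k[\cL]),\quad\cV=\cC(D).
\]
All modules are graded by the multiplicative monoid of positive integers, with $x_p,y_p$ of degree $p$ and $t_p$ of degree $p^2$. Let $\fm$ denote the ideal generated by the variables of the polynomial ring in use. The graded Nakayama lemma holds, as one sees by looking at the lowest degree. Consequently a graded module $W$ is free if and only if $\Tor_1(W,\Q)=0$, and homogeneous elements of a free graded module form a basis if and only if they do so modulo $\fm$.

Let $\fd\subset\cB$ be the ideal generated by the $\partial_p$. Put $f_p=\Psi(F_p)\in\cF$ and $v_p=\lambda(f_p)=[o,F_po;e]\in\cV$.

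\begin{prop}\label{free}
The $\cB$-module $\cF$ is free.
\end{prop}

\begin{prop}\label{eis}
There is an injective $\cB$-linear map $\fd\to\cV$ with $\partial_p\mapsto v_p$, and its cokernel is free.
\end{prop}

We postpone the proofs, and first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{fuchs}, the kernel of $\kappa$ on $\oP$ has dimension one in each degree $N$. By \eqref{degen}, the monomial of degree $N$ in the $y_p$ sends $h$ to $\tr(h)$, and $\beta(\tr h)=[\Gamma_1:\Gamma_0(N)]\ne0$. Since $\fd h=0$ by Theorem \ref{thm1}, we obtain
\begin{equation}\label{ker}
\ker\kappa=\cB h\simeq\cB/\fd,
\end{equation}
and $\beta$ is injective on each graded piece of $\ker\kappa$. Moreover $\beta\circ\partial_p=0$ on $\oP$, because a path has equally many extensions at its two ends.

a) In squarefree degrees $\cP$ and $\oP$ coincide. By Proposition \ref{dict} and \eqref{kappa}, condition \eqref{defH} means that
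\begin{equation}\label{kH}
\kappa\Phi(H_{p,q})=\partial_pf_q-\partial_qf_p .
\end{equation}
Proposition \ref{eis} gives $\partial_pv_q=\partial_qv_p$, so the right side lies in $\ker\lambda=\operatorname{im}\kappa$, and $H_{p,q}$ exists. The left side of \eqref{triple} is killed by $\kappa$ because of \eqref{kH}, and by $\beta$ because $\beta\circ\partial_p=0$ for all $p$. It is therefore zero.

b) By Proposition \ref{eis} we can write $\cV=\fd\oplus\cV'$, with $\cV'$ graded and free. Lift a homogeneous basis of $\cV'$ to homogeneous elements $f'_j\in\cF$. The images of the $f_p$ and $f_j'$ form a basis of $\cV/\fm\cV$, so these elements are linearly independent modulo $\fm\cF$. By Proposition \ref{free}, they can be completed to a basis of $\cF$ by homogeneous elements $b_i$. Subtracting from each $b_i$ a $\cB$-linear combination of the $f_p$ and $f'_j$, we may assume that $\lambda(b_i)=0$. Then
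\[
\ker\lambda=\Omega\oplus\bigoplus_i\cB b_i,\qquad
\Omega=\ker\Big(\bigoplus_p\cB f_p\to\fd,\ f_p\mapsto\partial_p\Big).
\]
The $\partial_p$ and $y_p$ are polynomial coordinates on $\cB$, so the Koszul complex of the $\partial_p$ is a resolution of $\cB/\fd$. Hence $\Omega$ is generated by the elements $\partial_pf_q-\partial_qf_p$, and its defining relations are those of the form \eqref{triple}. Choose homogeneous $B_i\in R$, supported on primitive matrices, with $\kappa\Phi(B_i)=b_i$.

Let $\cQ$ be the graded $\cA$-module with the presentation in the theorem. By Theorem \ref{thm1} and part a), there is a natural map $\cQ\to\cP$. Modulo the $t_p$ it becomes
\[
\cB/\fd\oplus\Omega\oplus\bigoplus_i\cB B_i\longrightarrow\oP .
\]
The first summand maps isomorphically onto $\ker\kappa$ by \eqref{ker}. The sum of the others maps isomorphically onto $\oP/\ker\kappa=\ker\lambda$ by \eqref{kH}. So $\cQ\to\cP$ is bijective modulo the $t_p$. Both modules are graded and free over $\Q[t_p:p\text{ prime}]$, so the map itself is bijective.
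\end{proof}

\begin{corollary}
The torsion submodule of $\cP$ is $\cA H$, and the annihilator of each of its nonzero elements is $\fd\cA$. The quotient $\cP/\cA H$ is not free.
\end{corollary}

\begin{proof}
The ring $\cA/\fd\cA$ is a domain, and the complement of $\cA H\simeq\cA/\fd\cA$ found above embeds in a free module. The $H_{p,q}$ and $B_i$ form a basis of $\cP/\cA H$ modulo $\fm$. If this module were free they would form a basis of it, contradicting \eqref{triple}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
The group $G$ is transitive on $\cL$, and the stabilizer of $(0,\infty)$ is the diagonal subgroup $G_0$. Thus $\cF=\Q[X\times X]_{G_0}$.

Fix $p$, and write $\Q[X_p\times X_p]=\bigoplus_{j\ge0}W_j$ according to the length of paths, with $W_j=0$ for $j<0$. The Koszul complex $\cK_p$ of $x_p,y_p$ on this module is the direct sum of the complexes
\begin{equation}\label{kos}
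0\to W_{j-2}\longrightarrow W_{j-1}\oplus W_{j-1}\longrightarrow W_j ,
\end{equation}
with maps $u\mapsto(y_pu,x_pu)$ and $(f,f')\mapsto x_pf-y_pf'$. We claim that $\cK_p$ is $G_0$-equivariantly homotopy equivalent to a complex concentrated in homological degree $0$. For $j=0$ there is nothing to prove.

Let $j\ge2$. By \eqref{paths}, the complex \eqref{kos} is a direct sum of finite-dimensional complexes, indexed by the middle paths $(w_1,\dots,w_{j-1})$. Each summand is the augmented cochain complex of a bipartite graph. Its vertices are the possible $w_0$ and the possible $w_j$, and its edges are the pairs $(w_0,w_j)$ for which there is no backtracking. For $j\ge3$ this is the complete bipartite graph $K_{p,p}$, and for $j=2$ it is $K_{p+1,p+1}$ minus a perfect matching. Both are connected, so \eqref{kos} is exact at its first two terms. Orthogonal complements in each summand give $G_0$-equivariant splittings.

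Let $j=1$. We need an equivariant left inverse of the map $(f,f')\mapsto\phi$, where $\phi(w_0,w_1)=f(w_1)-f'(w_0)$. Along any infinite path $w_0,w_1,\dots$ without backtracking we have the telescoping sums
\begin{align*}
f(w_0)&=\sum_{i\ge0}\big(\phi(w_{2i+1},w_{2i})-\phi(w_{2i+1},w_{2i+2})\big),\\
f'(w_0)&=\sum_{i\ge0}\big(\phi(w_{2i+2},w_{2i+1})-\phi(w_{2i},w_{2i+1})\big).
\end{align*}
The group $G_0$ preserves the line in $X_p$ formed by the lattices $\Z_p\oplus p^i\Z_p$, $i\in\Z$. For arbitrary $\phi\in W_1$, average the right sides over the random path from $w_0$ that moves at each step to a uniformly chosen neighbor farther from this line. There are at least $p-1$ such neighbors. A given edge lies on such a path for only finitely many $w_0$, so the averages have finite support. They define the required left inverse, and the claim is proved.

For a finite set $\Sigma$ of primes, the Koszul complex of $(x_p,y_p)_{p\in\Sigma}$ on $\Q[X\times X]$ is the tensor product of the $\cK_p$, $p\in\Sigma$, with a $G_0$-module accounting for the other primes. Equivariant homotopy equivalences are preserved by tensor products and by passing to coinvariants. Hence the Koszul homology of $\cF$ for these variables vanishes in positive degrees. Taking the direct limit over $\Sigma$ gives $\Tor_1^\cB(\cF,\Q)=0$.
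\end{proof}

The last step of the next proof shows that $v_p$ is the Eisenstein class of level $p$. An expression of that class in Manin symbols by means of Dedekind sums is due to Merel \cite{Me96}. We derive the form needed here because its normalization, as $p$ varies, matters.

\begin{proof}[Proof of Proposition \ref{eis}]
For $\Gamma\subset\Gamma_1$ of finite index, $D_\Gamma$ is the first rational homology of the compactified modular curve relative to its cusps \cite{Ma}. Poincar\'e--Lefschetz duality identifies it with $H^1(\Gamma\backslash\HH,\Q)$. This identification commutes with the action of $G$ and turns transfer into pull-back. By the Eichler--Shimura isomorphism $f\mapsto f(z)dz$ and \eqref{degen},
\[
\cV\otimes\C=\bigoplus_N M_2(\Gamma_0(N))\oplus\overline{S_2(\Gamma_0(N))},\qquad x_pf=pf(pz),\quad y_pf=f .
\]
By \cite[Thm.~5]{AL} and \cite[Thm.~4.6.2]{DS}, the following forms make up a basis of $M_2(\Gamma_0(N))$, the first family being a basis of $S_2(\Gamma_0(N))$:
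\begin{enumerate}
\item $f(tz)$, with $f$ a normalized newform of level $N_0$ and $tN_0|N$;
\item the Eisenstein series $E_2^{\psi,\bar\psi}(tz)$, with $\psi$ a primitive Dirichlet character of conductor $N_0>1$ and $tN_0^2|N$;
\item $tE_2(tz)-E_2(z)$ with $1<t|N$, where $E_2=\frac1{2\pi i}\Delta'/\Delta$ and $\Delta$ is the discriminant form.
\end{enumerate}
The monomials of a given degree in $\cB$ are indexed by the divisors $t$ of that degree, and they send $f$ to $tf(tz)$. So as $N$ varies, the first family, its conjugate and the second family span free $\cB\otimes\C$-modules. The functions $tE_2(tz)$ are linearly independent, so $E_2$, placed in degree $1$, also generates a free module. A homogeneous polynomial lies in $\fd$ exactly when its coefficients add up to $0$, so the third family spans $(\fd\otimes\C)E_2$.

It now suffices to show that
\begin{equation}\label{vp}
v_p=\tfrac32\,\partial_pE_2 .
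\end{equation}
Indeed, the injection $\varphi\mapsto\frac32\varphi E_2$ then maps $\fd$ into $\cV$. Its cokernel becomes free over $\C$, so it has vanishing $\Tor_1$ and is free over $\Q$.

Let $\rho=e^{\pi i/3}$ be the fixed point of $U$. The translates of the arc from $i$ to $\rho$ are the half-edges of the graph dual to the Farey triangulation. Hence, with a sign convention for the duality that is independent of $\Gamma$, the class of a closed $\Gamma$-invariant form $\omega$ corresponds to
\begin{equation}\label{dual}
\sum_{\gamma\in\Gamma\backslash\Gamma_1}\Big(\int_i^\rho\gamma^*\omega\Big)\gamma e .
\end{equation}
For torsion-free $\Gamma$ this is the description of the duality by dual cells, and the general case follows by transfer to such a subgroup.

We apply this to $\Gamma_0(p)$ and $\omega=(pE_2(pz)-E_2(z))dz$. The points $\gamma^{-1}\delta_po$ are $L_\infty=\delta_po$ and $L_b=\sm pb01o$, for $b$ modulo $p$. The matrix $T$ fixes $L_\infty$ and sends $L_b$ to $L_{b+1}$. The matrix $S$ exchanges $L_0$ with $L_\infty$, and $L_b$ with $L_{b'}$ when $bb'\equiv-1\pmod p$. If $\gamma^{-1}\delta_po=L_b$, then $\gamma^*\omega=du_b$, where
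\begin{align*}
2\pi i\,u_\infty(z)&=\log\Delta(pz)-\log\Delta(z)+12\log p,\\
2\pi i\,u_b(z)&=\log\Delta\big(\tfrac{z-b}p\big)-\log\Delta(z)+2\pi i\,b/p\qquad(b\ne\infty),
\end{align*}
and $\log\Delta(z)=2\pi iz+24\sum_{j\ge1}\log(1-e^{2\pi ijz})$. Put $u(z)=\sum_bu_b(z)L_b$, the term $b=\infty$ included. Then \eqref{dual} equals $[o,u(\rho)-u(i);e]$.

Dedekind's transformation law \cite{RG} states that, for $\gamma=\sm a*cd\in\mathrm{SL}_2(\Z)$ with $c>0$,
\[
\log\Delta(\gamma z)=\log\Delta(z)+12\log\frac{cz+d}i+2\pi i\Big(\frac{a+d}c-12s(d,c)\Big).
\]
For $\gamma=S$ it gives $u_0(Sz)=u_\infty(z)$. For $bb'\equiv-1$ we have $\frac{Sz-b}p=\gamma\big(\frac{z-b'}p\big)$ with $\gamma=\sm{-b}{-(1+bb')/p}p{b'}$. As $s(b',p)=-s(b,p)$, this gives $u_b(Sz)=u_{b'}(z)+12s(b,p)$. The behavior under $T$ is immediate from the definitions. Altogether,
\[
u(Sz)=Su(z)+c_S,\qquad u(Tz)=Tu(z)+c_T,
\]
where
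\[
c_S=12\sum_{b=1}^{p-1}s(b,p)L_b,\qquad c_T=\Big(p-\frac1p\Big)L_\infty+\Big(\frac1p-1\Big)\sigma_p .
\]
Evaluating at the fixed points of $S$ and $U=TS$, we find $(1-S)u(i)=c_S$ and $(1-U)u(\rho)=c_T+Tc_S$.

The map $w\mapsto[o,w;e]$ kills the images of $1+S$ and $1+U+U^2$, so we compute modulo these images. We have $\sigma_p\equiv0$ and $2u(i)\equiv c_S$. Using $U^{-1}=ST^{-1}$ and $Tc_T=c_T$, we get
\[
3u(\rho)\equiv(1-U^{-1})(1-U)u(\rho)\equiv(1+T^{-1})(c_T+Tc_S)=2c_T+(1+T)c_S .
\]
From $Sc_S=-c_S$ we also get $(T+T^{-1})c_S\equiv-(U+U^2)c_S\equiv c_S$. Therefore
\[
6\big(u(\rho)-u(i)\big)\equiv4c_T+(2T-1)c_S\equiv4c_T+Hc_S\equiv4F_po ,
\]
which is \eqref{vp}.
\end{proof}

We close the section by showing that $\cP$ has no presentation of the shape in Theorem \ref{thm2} when $k=\F_\ell$ and $\ell\ge5$. As $6$ is invertible, the proof of Proposition \ref{fuchs} a) still shows that $\ker\kappa=\cB h$, and $D_{\Gamma_0(N)}$ is still identified with $H^1(\Gamma_0(N),k)$. By Lemma \ref{discrete}, the operator $\partial_2$ is injective on $\cF$, so $\ker\lambda\simeq\oP/\ker\partial_2$.

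If such a presentation existed, $\ker\lambda$ would be the direct sum of $\Omega$ and a free module, hence the kernel of a map between free modules. For $a,b\in\ker\lambda$, the equation $\partial_3a=\partial_2b$ would then force $a\in\partial_2\ker\lambda$. Now take a prime $N\equiv1\pmod\ell$ and a nonzero homomorphism $\chi:(\Z/N\Z)^\times\to k$. The nonzero class $\sm***d\mapsto\chi(d)$ in $H^1(\Gamma_0(N),k)$ is killed by every $\partial_p$, because conjugation by $\delta_p$ preserves $d$. Lift it to $f\in\cF$, and take $a=\partial_2f$, $b=\partial_3f$. We obtain $f\in\ker\lambda$, a contradiction.

\section{An identity without error term}\label{exact}

The ring $k$ is again arbitrary. Put $e^*=He=(-1)-(1)$ and $\theta(m)=\beta(me\otimes e^*)$. For odd $n$ define
\[
\Theta_n=\sum_{\substack{m\in M_n\\ m\equiv1\ (\mathrm{mod}\ 2)}}\theta(m)\,m .
\]
If $m=\sm abcd$ is congruent to $1$ or $S$ modulo $2$, then neither $a/c$ nor $b/d$ is an odd integer, and
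\begin{equation}\label{theta}
\theta(m)=\mathbf 1_{|b|<|d|}-\mathbf 1_{|a|<|c|}.
\end{equation}
If $\theta(m)=1$, then $|a|>|c|$ and $|d|>|b|$, so $n\ge|ad|-|bc|\ge|a|+|d|-1$. Likewise $\theta(m)=-1$ bounds the entries through $n\ge|b|+|c|-1$. The sum defining $\Theta_n$ is therefore finite. It is the adjoint of Merel's element in \cite{Me95}. The use of the geodesic from $-1$ to $1$ as a dual of the geodesic from $0$ to $\infty$ at level $2$ is also his \cite{Me96}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $n$ be odd. For completeness we check that $\Theta_n$ satisfies \eqref{hecke}. An element of $R_n$ lies in $(1-T)R_n$ exactly when its coefficients add up to zero on each orbit $\{T^jm:j\in\Z\}$. Since $Se^*=-e^*$, we have $\theta(Sm)=-\theta(m)$. Hence $(1-S)\Theta_n=\sum\theta(m)m$, the sum being over $m\equiv1$ or $S$ modulo $2$.

An orbit with bottom row $(c,d)$ contains no such $m$ if $c$ and $d$ are both odd. Otherwise such matrices form a single orbit of $T^2$ inside it. A rational number other than an odd integer has exactly one translate by $2\Z$ in the interval $(-1,1)$. By \eqref{theta}, the sum of the coefficients over the orbit is thus $1$ if $c=0$, is $-1$ if $d=0$, and is $0$ in all other cases. The same holds for $T_n^\infty(1-S)$, which proves \eqref{hecke}.

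The element $\Theta_nH$ is supported on matrices $m\equiv T\pmod2$, and the coefficient of such an $m$ is
\[
\theta(mT^{-1})-\theta(mT)=-\beta(me^*\otimes e^*).
\]
The points $m(\pm1)$ reduce to $0$ in $\PP^1(\F_2)$, so $me^*$ and $e^*$ have disjoint supports. By the invariance of $\beta$ and \eqref{skew},
\[
\beta(m^\vee e^*\otimes e^*)=\beta(e^*\otimes me^*)=-\beta(me^*\otimes e^*).
\]
Hence $(\Theta_nH)^\vee=-\Theta_nH$. As $H^\vee=-H$, this says that $\Theta_nH=H\Theta_n^\vee$.

Let $n$ be even, and suppose that $\wT_nH=H\wT_n^\vee$. Applying both sides to $o\otimes e$ and using \eqref{merel}, we find $\wT_n(o\otimes e^*)=\sigma_n\otimes e^*$. Comparing the components at $go$ gives $g^{-1}e^*\in R_1e^*$ for every $g\in M_n$. The reduction map $k[C]\to k[\PP^1(\F_2)]$ is $\Gamma_1$-equivariant and kills $e^*$, so it kills $g^{-1}e^*$. But for $g^\vee=\sm{n/2}{n/2}{-1}1$ we have $g^{-1}e^*=(0)-(\infty)$, whose reduction is nonzero.
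\end{proof}

The obstruction for even $n$ depends on the representative $H$ of its class in $\cP$. If $6$ is invertible in $k$, then for the representative $H'=U^2-U=H-U(1+S)+(1+S)U^2$ equality can be achieved for every $n$. To see this, let $\pi=-\frac13H'^2=1-\frac13(1+U+U^2)$, and replace $\wT_n$ by $\pi\wT_n$. The element $Z=\wT_nH'-H'\wT_n^\vee$ lies in $\cI+\cI^\vee$ and satisfies $Z=Z^\vee=\pi Z\pi$. Hence $Z=Y+Y^\vee$ for some $Y=\pi Y\pi\in\cI\cap R_n$. Adding $\frac13YH'$ to $\wT_n$ preserves \eqref{hecke} and changes $Z$ into $Z-Y-Y^\vee=0$.

\end{document}
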